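\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\operatorname{R}}
\newcommand{\nw}{\operatorname{nw}}
\newcommand{\w}{\operatorname{w}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\oo}{\omega_1}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ocal}{\mathcal O}
\newcommand{\fcal}{\mathcal F}
\newcommand{\scal}{\mathcal S}
\newcommand{\rest}{{\restriction}}

\title[A regular space with no countable network]
{A regular space satisfying $\RR(X^\omega)=\omega$\\
with no countable network, in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct in ZFC a first countable, 0-dimensional Hausdorff space $X$
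of net weight $\oo$ such that $X^\omega$ has no uncountable weakly
separated subspace. This answers a question of Tka\v cenko for regular
spaces, and refutes the assertion that PFA yields the opposite answer.
Juh\'asz, Soukup and Szentmikl\'ossy proved that such a space acquires a
countable network in a c.c.c.\ extension. Our example shows that there is
no model of set theory in which the extension can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Regular spaces are assumed to be Hausdorff. We write $\w(X)$ for the
weight of $X$, and $\nw(X)$ for its net weight, that is, the least
infinite cardinal bounding the size of some network of $X$. Our set
theoretic terminology follows \cite{Je}.

\begin{definition}
A subspace $Y$ of $X$ is \emph{weakly separated} if one can assign a
neighbourhood $G_y$ to each $y\in Y$ so that there are no distinct
$y,z\in Y$ with both $y\in G_z$ and $z\in G_y$. The supremum of the
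cardinalities of such subspaces is denoted by $\RR(X)$.
\end{definition}

If $X$ has a countable network, then $X^\omega$ has no uncountable weakly
separated subspace. Tka\v cenko \cite{Tk} asked about the converse:
\begin{equation}\tag{T}
\text{does $\RR(X^\omega)=\omega$ imply $\nw(X)=\omega$?}
\end{equation}
Regular counterexamples have been obtained under additional axioms or by
forcing, see \cite{HJ}, \cite{Ci}, \cite{JSS1} and \cite{HK}. Dow and
Juh\'asz \cite{DJ} found a Hausdorff counterexample in ZFC, but their
space is not regular.

In the positive direction, Gruenhage \cite{Gr} proved that under PFA the
answer is yes for cometrizable spaces. As reported in \cite{JSS2},
Todor\v cevi\'c stated without proof that PFA gives a positive answer in
general, and the statement for regular spaces is quoted as a theorem in
\cite{Ba}. The main theorem of Juh\'asz, Soukup and Szentmikl\'ossy
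\cite[theorem 2.1]{JSS2} is a version of (T) with forcing. It says that a
Hausdorff space $X$ satisfies $\RR(X^\omega)=\omega$ iff some c.c.c.\
poset forces $\nw(X)=\omega$, iff some c.c.c.\ poset forces $X$ to be a
countable union of 0-dimensional second countable subspaces. They showed
in ZFC that forcing is needed for the last property. Whether it can
consistently be dispensed with for the countable network was left open.

We prove that it cannot: (T) has a negative answer in ZFC, even for first
countable, 0-dimensional spaces. In particular the assertion about PFA is
false, unless PFA is inconsistent. Since left separated and right
separated subspaces are weakly separated, we also get a ZFC example of a
regular space with no countable network whose countable power is both
hereditarily separable and hereditarily Lindel\"of.

In section \ref{sc:main} we obtain the space from a combinatorial object
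that we call a guarded system, and in section \ref{sc:exist} we prove
that guarded systems exist. Section \ref{sc:sharp} discusses the
sharpness of our theorem and of the results of \cite{JSS2}.

Some of the ingredients are borrowed. The example of \cite{DJ} refines a
metric topology by deleting, at each point, a sequence converging to it.
We delete a sequence of open sets instead. The use of unbounded chains in
$\omega^\omega$ to build topologies is due to Todor\v cevi\'c \cite{To},
and our division into cases according to gaps is modelled on his proof
that the Open Colouring Axiom implies $\bb=\omega_2$
\cite[chapter 8]{To}.

\section{The main result}\label{sc:main}

\begin{theorem}\label{tm:main}
There is a first countable, 0-dimensional Hausdorff space $X$ such that
$\RR(X^\omega)=\omega$ and $\nw(X)=\oo$.
\end{theorem}

We first describe the object from which $X$ is built.

\begin{definition}\label{df:system}
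Let $\kappa$ be a cardinal, and let $\rho$ be a Hausdorff topology on
$\kappa$ with a countable base $\ocal$ of clopen sets. Suppose that we
are given $\rho$-clopen sets $W_n(x)$ for $x<\kappa$ and $n<\omega$, and
functions $e_k:\kappa\to\kappa$ for $k<\omega$.

A set $S\subset\kappa$ is \emph{independent} if $y\notin W_n(x)$ for all
$x,y\in S$ and $n<\omega$. It is a \emph{chain} if for all $x<y$ in $S$
there is $k$ with $x=e_k(y)$. These data form a \emph{guarded system} if
the following hold.
\begin{enumerate}
\item[(i)] $x\notin W_n(x)$ for all $x$ and $n$, and each
$\rho$-neighbourhood of $x$ includes $W_n(x)$ for all but finitely many
$n$.
\item[(ii)] Every uncountable subset of $\kappa$ includes an uncountable
independent set or an uncountable chain.
\item[(iii)] For every $c:\kappa\to\omega$ there are $x,y<\kappa$ and
$n<\omega$ such that $c(x)=c(y)$, $y\in W_n(x)$, and $e_k(x)=e_k(y)$ for
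all $k\le n$.
\item[(iv)] $\kappa$ is a union of $\oo$ independent sets.
\end{enumerate}
\end{definition}

Note that by (i) singletons are independent, and for all $x$ and $m$
there is $O\in\ocal$ that contains $x$ and misses $W_n(x)$ for every
$n<m$.

\begin{proof}[Proof of theorem \ref{tm:main}]
Fix a guarded system, as provided by theorem \ref{tm:exist} below. By
recursion on $x<\kappa$ we define
\begin{gather*}
V_n(x)=\{y\in W_n(x): e_k(y)\notin D(e_k(x))
   \text{ whenever $k\le n$ and $e_k(x)<x$}\},\\
D(x)=\bigcup_{n<\omega}V_n(x),\qquad U(x)=\kappa\setminus D(x).
\end{gather*}
By (i) we have $x\in U(x)$. More generally,
\begin{equation}\label{eq:ind}
\text{if $S$ is independent and $x\in S$, then $S\subset U(x)$.}
\end{equation}

The set $U(x)$ will be a neighbourhood of $x$, and we think of the points
$e_k(x)$ as the guards of $x$. A point of $W_n(x)$ is deleted from this
neighbourhood only if its own guards stay in the neighbourhoods of the
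corresponding guards of $x$. Along a chain this prevents two deletions
from occurring together, while (iii) ensures that enough deletions do
occur.

Let $\Phi$ be the countable set of all finite compositions of the
functions $e_k$, including the identity. Let $\tau$ be the topology on
$\kappa$ generated by the sets
\[
\varphi^{-1}(O)\quad\text{and}\quad\varphi^{-1}(U(x)),
\qquad\text{where }\varphi\in\Phi,\ O\in\ocal,\ x<\kappa,
\]
and put $X=\langle\kappa,\tau\rangle$. Then $\rho\subset\tau$, so $X$ is
Hausdorff, and each $\varphi\in\Phi$ is a continuous map of $X$ into
itself.

\begin{lemma}
$X$ is 0-dimensional.
\end{lemma}

\begin{proof}
The set $V_n(x)$ is the intersection of $W_n(x)$ with finitely many sets
of the form $e_k^{-1}(U(e_k(x)))$, so it is open. Hence $D(x)$ is open
and $U(x)$ is clopen. It follows that all the generators of $\tau$ are
clopen.
\end{proof}

For $y\in X$ let $\fcal_y$ be the filter generated by the sets
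\begin{equation}\label{eq:nbhd}
\varphi^{-1}\bigl(O\cap U(\varphi(y))\bigr),
\qquad\text{where $\varphi\in\Phi$ and $\varphi(y)\in O\in\ocal$.}
\end{equation}

\begin{lemma}\label{lm:base}
$\fcal_y$ is the neighbourhood filter of $y$. In particular, $X$ is first
countable.
\end{lemma}

\begin{proof}
The sets in \eqref{eq:nbhd} are open and contain $y$. As $\Phi$ is closed
under composition, $A\in\fcal_{\varphi(y)}$ implies
$\varphi^{-1}(A)\in\fcal_y$. So, to see that every generator of $\tau$
containing $y$ is in $\fcal_y$, it suffices to prove the following for
all $x<\kappa$:
\begin{equation}\tag{$*_x$}
\text{for every $y$, whichever of $D(x)$, $U(x)$ contains $y$ is in
$\fcal_y$.}
\end{equation}
We use induction on $x$. If $y=x$, then $U(x)\in\fcal_y$ by definition.

Suppose that $y\ne x$. By (i) there are $m<\omega$ and $O\in\ocal$ with
$y\in O$ such that $O$ misses $W_n(x)$ for $n>m$, and for each $n\le m$
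either $O\subset W_n(x)$ or $O\cap W_n(x)=\emptyset$. Let
$K=\{k\le m:e_k(x)<x\}$. For $k\in K$ let $A_k$ be whichever of
$D(e_k(x))$, $U(e_k(x))$ contains $e_k(y)$. By the inductive hypothesis
$A_k\in\fcal_{e_k(y)}$, hence
\[
A=O\cap\bigcap_{k\in K}e_k^{-1}(A_k)\in\fcal_y.
\]
For all $z\in A$ and $n<\omega$ we have $z\in V_n(x)$ iff $y\in V_n(x)$.
Thus $A$ is included in whichever of $D(x)$, $U(x)$ contains $y$.
\end{proof}

\begin{lemma}\label{lm:key}
Let $d<\omega$, and let $x_{\alpha,i}\in X$ for $\alpha<\oo$ and $i<d$.
Then there are distinct $\alpha,\beta<\oo$ such that
\begin{equation}\tag{\dag}
x_{\beta,i}\in U(x_{\alpha,i})\quad\text{and}\quad
x_{\alpha,i}\in U(x_{\beta,i})
\end{equation}
for every $i<d$.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that each sequence
$\langle x_{\alpha,i}:\alpha<\oo\rangle$ is constant or strictly
increasing and, by (ii), that its range is independent or a chain. Let
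$J$ be the set of those $i<d$ for which the range is not independent. If
$i\notin J$, then (\dag) holds for all $\alpha$ and $\beta$ by
\eqref{eq:ind}. If $i\in J$, then the sequence is a strictly increasing
enumeration of a chain.

Choose pairwise disjoint sets
$\{\alpha(\xi,0)<\dots<\alpha(\xi,2d)\}\subset\oo$ for $\xi<\oo$, and
write $x(\xi,r,i)$ for $x_{\alpha(\xi,r),i}$. For each $\xi<\oo$, each
$i\in J$ and each pair $r<r'\le 2d$, choose $k<\omega$ and $O\in\ocal$
such that, with $y=x(\xi,r',i)$,
\[
e_k(y)=x(\xi,r,i),\qquad y\in O,\qquad
O\cap W_n(y)=\emptyset\ \text{ for all }n<k.
\]
For a given $\xi$ this is a finite list of choices from countable sets.
So we can fix $\xi\ne\zeta$ for which all the choices agree.

\begin{claim}
For each $i\in J$ there is at most one $r\le 2d$ such that
$x(\zeta,r,i)\in D(x(\xi,r,i))$.
\end{claim}

Indeed, let $r<r'\le 2d$, and let $k$ and $O$ be the objects chosen for
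$i,r,r'$. Put $y=x(\xi,r',i)$ and $y'=x(\zeta,r',i)$, and suppose that
$y'\in D(y)$, say $y'\in V_n(y)$. Since $y'\in O$, we have $n\ge k$. As
$e_k(y)<y$, the definition of $V_n(y)$ gives $e_k(y')\notin D(e_k(y))$.
This says that $x(\zeta,r,i)\notin D(x(\xi,r,i))$, and the claim follows.

The claim also holds with $\xi$ and $\zeta$ interchanged. Hence there are
at most $2|J|\le 2d$ values of $r$ for which (\dag) fails for
$\alpha=\alpha(\xi,r)$, $\beta=\alpha(\zeta,r)$ and some $i$. There are
$2d+1$ values available, so one of them is as required.
\end{proof}

\begin{lemma}
$\RR(X^\omega)=\omega$.
\end{lemma}

\begin{proof}
For $\alpha<\oo$ let $G_\alpha$ be a neighbourhood of a point
$y_\alpha\in X^\omega$, these points being distinct. By lemma
\ref{lm:base} there are finitely many triples
$\langle j_i,\varphi_i,O_i\rangle\in\omega\times\Phi\times\ocal$, $i<d$,
such that the points $x_{\alpha,i}=\varphi_i(y_\alpha(j_i))$ satisfy
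$x_{\alpha,i}\in O_i$ and
\[
\{z\in X^\omega:\varphi_i(z(j_i))\in O_i\cap U(x_{\alpha,i})
\text{ for all }i<d\}\subset G_\alpha.
\]
We may assume that $d$ and the triples do not depend on $\alpha$. If
$\alpha\ne\beta$ are given by lemma \ref{lm:key}, then
$y_\beta\in G_\alpha$ and $y_\alpha\in G_\beta$.
\end{proof}

\begin{lemma}\label{lm:nw}
For every $c:X\to\omega$ there are $x,y$ with $c(x)=c(y)$ and
$y\notin U(x)$. Moreover, $\nw(X)=\oo$.
\end{lemma}

\begin{proof}
Take $x$, $y$ and $n$ as in (iii). For $k\le n$ we have
$e_k(y)=e_k(x)\notin D(e_k(x))$. Hence $y\in V_n(x)$, and so
$y\notin U(x)$.

If $\{A_j:j<\omega\}$ were a network, we could choose $c$ with
$x\in A_{c(x)}\subset U(x)$ for all $x$, contrary to what we have just
proved. Thus $\nw(X)>\omega$.

Finally, by (iv) there is a cover $\mathcal I$ of $\kappa$ by $\oo$
independent sets. By \eqref{eq:ind} and lemma \ref{lm:base}, the finite
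intersections of the sets $\varphi^{-1}(O\cap S)$, where
$\varphi\in\Phi$, $O\in\ocal$ and $S\in\mathcal I$, form a network.
\end{proof}

These lemmas establish all the properties claimed in theorem
\ref{tm:main}.
\end{proof}

\section{Existence of guarded systems}\label{sc:exist}

\begin{theorem}\label{tm:exist}
There is a guarded system.
\end{theorem}

The proof needs some notation and three lemmas. For $u,v\in\omega^\omega$
we write $u\le_m v$ if $u(p)\le v(p)$ for all $p\ge m$, and $u\le^*v$ if
$u\le_m v$ for some $m$. We write $u<^*v$ if $u(p)<v(p)$ for all but
finitely many $p$. Maxima and minima of functions are taken pointwise,
and boundedness refers to $\le^*$. The least size $\bb$ of an unbounded
set is a regular uncountable cardinal. We fix an unbounded,
$<^*$-increasing sequence $\langle h_\alpha:\alpha<\bb\rangle$.

The first lemma is classical and is essentially due to Rothberger
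\cite{Ro}.

\begin{lemma}\label{lm:gap}
For every limit ordinal $\gamma<\bb$ there are a regular uncountable
cardinal $\lambda_\gamma$ and a $<^*$-decreasing sequence
$\langle g^\gamma_\beta:\beta<\lambda_\gamma\rangle$ such that
\begin{enumerate}
\item $h_\alpha\le^*g^\gamma_\beta$ for all $\alpha<\gamma$ and
$\beta<\lambda_\gamma$,
\item no $v$ satisfies $h_\alpha\le^*v\le^*g^\gamma_\beta$ for all
$\alpha<\gamma$ and $\beta<\lambda_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\langle g_\beta:\beta<\theta\rangle$ be a $<^*$-decreasing sequence
of upper bounds of $\{h_\alpha:\alpha<\gamma\}$ that starts with
$h_\gamma$ and cannot be prolonged. No upper bound $v$ satisfies
$v\le^*g_\beta$ for all $\beta$, because otherwise $\max(v-1,0)$ would
prolong the sequence. In particular, $\theta$ is a limit ordinal. It
remains to show that $\cf(\theta)>\omega$, as we can then pass to a
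cofinal subsequence of length $\cf(\theta)$.

Suppose that $\{\beta_n:n<\omega\}$ is cofinal in $\theta$, and put
$w_n=\min_{i\le n}g_{\beta_i}$. For $\alpha<\gamma$ choose
$m_\alpha\in\omega^\omega$ with $h_\alpha\le_{m_\alpha(n)}w_n$ for all
$n$. Since $\gamma<\bb$, there is a strictly increasing
$m\in\omega^\omega$ with $m(0)=0$ and $m_\alpha\le^*m$ for all
$\alpha<\gamma$. Define $v(p)=w_n(p)$ for $m(n)\le p<m(n+1)$. Then
$h_\alpha\le^*v\le^*w_n$ for all $\alpha<\gamma$ and $n<\omega$, a
contradiction.
\end{proof}

The topology $\rho$ and the sets $W_n(x)$ will be derived from data of
the following kind.

\begin{definition}
A \emph{coding} of a cardinal $\kappa$ is an injective assignment
\[
x\longmapsto\bigl\langle b_x,\
\langle l_{x,k},u_{x,k}:k<\omega\rangle\bigr\rangle\qquad(x<\kappa),
\]
where $b_x,l_{x,k},u_{x,k}\in\omega^\omega$ and $l_{x,0}\le_0u_{x,0}$.
Given a coding, we write $x\equiv_ny$ if $b_x\rest n=b_y\rest n$ and, for
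all $k\le n$,
\[
l_{x,k}\rest n=l_{y,k}\rest n\quad\text{and}\quad
u_{x,k}\rest n=u_{y,k}\rest n.
\]
Let $\ocal$ consist of the classes of all the relations $\equiv_n$, and
let $\rho$ be the topology with base $\ocal$. Let $W_n(x)$ be the set of
all $y\equiv_nx$ such that
\begin{equation}\label{eq:cross}
\forall k\le n\ \ \exists p\ \
\bigl(n\le p<b_x(n)\ \text{ and }\ u_{y,k}(p)<l_{x,k}(p)\bigr).
\end{equation}
\end{definition}

The family $\ocal$ is countable and consists of clopen sets, and $\rho$
is Hausdorff because the coding is injective. The set $W_n(x)$ is a union
of $\equiv_m$-classes for $m=\max(n,b_x(n))$, so it is clopen. It is
included in the $\equiv_n$-class of $x$, and it omits $x$ because
$l_{x,0}\le_0u_{x,0}$. Thus every coding satisfies condition (i) of
definition \ref{df:system}.

The pairs $\langle l_{x,k},u_{x,k}\rangle$ should be viewed as intervals
in $\omega^\omega$. The next lemma says that points whose intervals share
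an element are easy to make independent.

\begin{lemma}\label{lm:indep}
For any coding and any $v\in\omega^\omega$, the set
\[
I(v)=\{x<\kappa: l_{x,k}\le^*v\le^*u_{x,k}\text{ for some }k\}
\]
is a countable union of independent sets.
\end{lemma}

\begin{proof}
For $x\in I(v)$ choose $k\le m<\omega$ with
$l_{x,k}\le_mv\le_mu_{x,k}$. Then choose $O\in\ocal$ that contains $x$
and misses $W_n(x)$ for all $n<m$. Suppose that $x$ and $y$ receive the
same triple $\langle k,m,O\rangle$. If $n<m$, then $y\notin W_n(x)$
because $y\in O$. If $n\ge m$, then $k\le n$ and $l_{x,k}\le_nu_{y,k}$,
so \eqref{eq:cross} fails and again $y\notin W_n(x)$.
\end{proof}

The last lemma will be used to verify (iii).

\begin{lemma}\label{lm:colour}
Suppose that we are given a coding of $\kappa$, functions
$e_k:\kappa\to\kappa$, a set $\scal$ with a proper $\sigma$-ideal, and a
surjection $\pi:\kappa\to\scal$. Call a subset of $\scal$ positive if it
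is not in the ideal, and assume the following.
\begin{enumerate}
\item[(a)] The objects $e_k(x)$ and $l_{x,k}$ for $k\ge0$, and $u_{x,k}$
for $k\ge1$, depend only on $k$ and $s=\pi(x)$. We denote them by
$e^s_k$, $l^s_k$ and $u^s_k$. Moreover, $u_{x,0}(p)$ depends only on $p$,
$\pi(x)$ and $b_x(p)$.
\item[(b)] For each $s\in\scal$ the set $\{b_x:\pi(x)=s\}$ is unbounded.
\item[(c)] For each $k$, every positive set has a positive subset on
which $s\mapsto e^s_k$ is constant.
\item[(d)] If $k\ge1$, $P$ and $Q$ are positive, and $s\mapsto e^s_k$ is
constant on $P\cup Q$, then no $v$ satisfies $l^s_k\le^*v\le^*u^t_k$ for
all $s\in P$ and $t\in Q$.
\item[(e)] If $y<\kappa$ and $P$ is positive, then $u_{y,0}<^*l^s_0$ for
some $s\in P$.
\end{enumerate}
Then condition {\rm(iii)} of definition \ref{df:system} holds.
\end{lemma}

\begin{proof}
Let $c:\kappa\to\omega$, and fix $s\in\scal$ for the moment. A countable
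union of bounded sets is bounded. So by (b) there is $j$ such that, for
$B=\{x:\pi(x)=s,\ c(x)=j\}$, the set $\{b_x:x\in B\}$ is unbounded. Let
$n$ be the least number for which $\{b_x(n):x\in B\}$ is infinite. There
are only finitely many restrictions $b_x\rest n$ with $x\in B$, so by (a)
the set $B$ meets only finitely many $\equiv_n$-classes. Choose such a
class $K$ so that, with $C_s=B\cap K$,
\begin{equation}\label{eq:inf}
\{b_x(n):x\in C_s\}\text{ is infinite.}
\end{equation}

There are only countably many possible triples $\langle j,n,K\rangle$.
Hence the same triple is obtained for all $s$ in some positive set $T$.
By (c) we may assume that $s\mapsto e^s_k$ is constant on $T$ for each
$k\le n$. Any two points $x,y\in\bigcup_{s\in T}C_s$ then satisfy
$c(x)=c(y)$, $x\equiv_ny$, and $e_k(x)=e_k(y)$ for $k\le n$. It remains
to find two of them satisfying \eqref{eq:cross}.

\begin{claim}
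If $1\le k\le n$ and $P,Q\subset T$ are positive, then there are $p\ge n$
and positive sets $P'\subset P$ and $Q'\subset Q$ such that
$u^t_k(p)<l^s_k(p)$ for all $s\in P'$ and $t\in Q'$.
\end{claim}

To see this, put
\[
P(p,i)=\{s\in P:l^s_k(p)=i\},\qquad Q(p,i)=\{t\in Q:u^t_k(p)=i\}.
\]
Let $P^*$ be what remains of $P$ after removing all the non-positive sets
$P(p,i)$, and define $Q^*$ in the same way. Only countably many sets are
removed, so $P^*$ and $Q^*$ are positive. Let
$v=\min\{u^t_k:t\in Q^*\}$. By (d) there is $s\in P^*$ with
$l^s_k\not\le^*v$. Hence there are $p\ge n$ and $t\in Q^*$ with
$u^t_k(p)=v(p)<l^s_k(p)$. The sets $P'=P(p,l^s_k(p))$ and
$Q'=Q(p,u^t_k(p))$ are positive and prove the claim.

Starting from $P=Q=T$ and applying the claim for $k=1,\dots,n$, we obtain
positive sets $P,Q\subset T$ and numbers $p_1,\dots,p_n\ge n$ such that
\[
u^t_k(p_k)<l^s_k(p_k)\qquad
\text{for all }s\in P,\ t\in Q\text{ and }1\le k\le n.
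\]
Pick $t\in Q$ and $y\in C_t$. By (e) there are $s\in P$ and $p_0\ge n$
with $u_{y,0}(p_0)<l^s_0(p_0)$. Finally, by \eqref{eq:inf} there is
$x\in C_s$ with $b_x(n)>\max(p_0,\dots,p_n)$. The numbers
$p_0,\dots,p_n$ witness \eqref{eq:cross}, so $y\in W_n(x)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{tm:exist}]
Fix sequences $\langle g^\gamma_\beta:\beta<\lambda_\gamma\rangle$ as in
lemma \ref{lm:gap}. We distinguish two cases. In each of them we define a
coding and functions $e_k$, and then check (ii), (iii) and (iv).

\medskip\noindent
{\bf Case 1.} \emph{There is $\gamma<\bb$ of uncountable cofinality such
that $\cf(\gamma)\ge\omega_2$ or $\lambda_\gamma\ge\omega_2$.}
\smallskip

Let $\scal=\oo\times\gamma\times\lambda_\gamma$, ordered coordinatewise.
Countable subsets of $\scal$ have upper bounds, so the non-cofinal
subsets of $\scal$ form a proper $\sigma$-ideal. We identify
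$\scal\times\omega^\omega$ with its cardinality $\kappa$. For
$x=\langle\delta,\alpha,\beta,b\rangle$ put
$\pi(x)=\langle\delta,\alpha,\beta\rangle$ and
\[
b_x=b,\qquad l_{x,0}=u_{x,0}=h_\delta,\qquad
l_{x,k}=h_\alpha\ \text{ and }\ u_{x,k}=g^\gamma_\beta\quad(k\ge1).
\]
This is a coding. Let every $e_k$ be the constant function $0$.

To check (ii), consider any $\oo$ points of $\kappa$. By the assumption
of this case, either their second coordinates are bounded by some
$\alpha^*<\gamma$, or their third coordinates are bounded by some
$\beta^*<\lambda_\gamma$. So they all lie in $I(h_{\alpha^*})$, or they
all lie in $I(g^\gamma_{\beta^*})$. By lemma \ref{lm:indep}, uncountably
many of them form an independent set.

For (iii) we apply lemma \ref{lm:colour}. Conditions (a), (b) and (c) are
immediate, and (d) follows from lemma \ref{lm:gap}(2). Condition (e)
holds because the first coordinates of a cofinal subset of $\scal$ are
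unbounded in $\oo$.

Finally, $\kappa=\bigcup_{\delta<\oo}I(h_\delta)$, so (iv) follows from
lemma \ref{lm:indep}.

\medskip\noindent
{\bf Case 2.} \emph{There is no such $\gamma$.}
\smallskip

Then $\bb\le\omega_2$, since otherwise $\gamma=\omega_2$ would fall under
case 1. Also, $\lambda_\gamma=\oo$ for every $\gamma<\bb$ of uncountable
cofinality. Put $\kappa=\bb$.

We use the standard facts that the non-stationary subsets of
$[\kappa]^\omega$ form a $\sigma$-ideal, that stationary sets are cofinal
under inclusion, and that a choice function on a stationary set is
constant on a stationary subset \cite[chapter 8]{Je}.

There is a stationary $\scal\subset[\kappa]^\omega$ of size at most
$\kappa$. Indeed, write each infinite $\gamma<\kappa$ as the union of a
continuous, non-decreasing $\oo$-sequence of countably infinite sets, and
let $\scal$ consist of all the terms of these sequences. Given
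$F:[\kappa]^{<\omega}\to\kappa$, some infinite $\gamma<\kappa$ is closed
under $F$, and then so is some term of its sequence. Intersecting $\scal$
with a club, we may assume that every $N\in\scal$ satisfies
\begin{equation}\label{eq:closed}
\text{if $\eta<\gamma\in N$ and $\cf(\gamma)\le\omega$, then
$N\cap[\eta,\gamma)\ne\emptyset$.}
\end{equation}
The positive subsets of $\scal$ will be the stationary ones.

For $N\in\scal$ put $e^N_0=0$ and $l^N_0=h_{\sup N}$, and let
$\langle e^N_k:1\le k<\omega\rangle$ enumerate $N$. Given $k\ge1$, write
$\gamma=e^N_k$. If $\cf(\gamma)=\oo$, let
\[
l^N_k=h_{\sup(N\cap\gamma)}\quad\text{and}\quad
u^N_k=g^\gamma_{\sup(N\cap\oo)}.
\]
Otherwise let $l^N_k$ be constantly $1$ and $u^N_k$ constantly $0$.

Choose $\pi:\kappa\to\scal$ with all fibres of size $\kappa$. For
$x<\kappa$ and $N=\pi(x)$ define
\begin{gather*}
b_x=h_x,\qquad e_k(x)=e^N_k,\qquad l_{x,k}=l^N_k\quad(k\ge0),\\
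u_{x,0}=\max(h_x,h_{\sup N}),\qquad u_{x,k}=u^N_k\quad(k\ge1).
\end{gather*}
This is a coding. Its essential feature is that every earlier point
either is a guard of $x$ or has its function $h_\eta$ in one of the
intervals of $x$.

\begin{claim}
If $\eta<x<\kappa$ and $\eta\notin\pi(x)$, then $x\in I(h_\eta)$.
\end{claim}

Let $N=\pi(x)$. If $\eta\ge\sup N$, then
$l_{x,0}\le^*h_\eta\le^*u_{x,0}$. Otherwise let $\gamma$ be the least
element of $N$ above $\eta$, say $\gamma=e^N_k$ with $k\ge1$. Then
$N\cap[\eta,\gamma)=\emptyset$, so $\cf(\gamma)=\oo$ by
\eqref{eq:closed}. As $\sup(N\cap\gamma)\le\eta<\gamma$, we get
$l_{x,k}\le^*h_\eta\le^*u_{x,k}$. This proves the claim.

To check (ii), it is enough to consider a set $S\subset\kappa$ of order
type $\oo$. Suppose first that for some $\eta\in S$ there are uncountably
many $x\in S$ with $\eta\notin\pi(x)$. By the claim, uncountably many of
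them lie in $I(h_\eta)$, so $S$ includes an uncountable independent set
by lemma \ref{lm:indep}. Otherwise each $\eta\in S$ belongs to $\pi(x)$
for all but countably many $x\in S$. We can then recursively choose an
increasing sequence $\langle x_\xi:\xi<\oo\rangle$ in $S$ such that
$x_\zeta\in\pi(x_\xi)$ whenever $\zeta<\xi$. Its range is a chain.

For (iii) we again apply lemma \ref{lm:colour}. Condition (a) is clear,
(b) holds because the fibres of $\pi$ are cofinal in $\bb$, and (c) is
the pressing down lemma.

For (d), let $P$ and $Q$ be stationary, let $\gamma$ be the constant
value of $e^N_k$ on $P\cup Q$, and suppose that $l^N_k\le^*v\le^*u^M_k$
for all $N\in P$ and $M\in Q$. This is plainly impossible unless
$\cf(\gamma)=\oo$. In that case, given $\alpha<\gamma$ and $\beta<\oo$,
choose $N\in P$ with $\alpha\in N$ and $M\in Q$ with $\beta\in M$. Then
\[
h_\alpha\le^*l^N_k\le^*v\le^*u^M_k\le^*g^\gamma_\beta.
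\]
Since $\lambda_\gamma=\oo$, this contradicts lemma \ref{lm:gap}(2).

For (e), given $y$ and a stationary $P$, choose $N\in P$ with
$\sup N>\max(y,\sup\pi(y))$. Then $u_{y,0}<^*h_{\sup N}=l^N_0$.

Finally, if $\oo\le x<\kappa$, then there is
$\eta\in\oo\setminus\pi(x)$, and $x\in I(h_\eta)$ by the claim. Hence
$\kappa=\oo\cup\bigcup_{\eta<\oo}I(h_\eta)$. As singletons are
independent, (iv) follows from lemma \ref{lm:indep}.
\end{proof}

\section{Sharpness of the main result}\label{sc:sharp}

In this section $X$ denotes the space constructed above. By
\cite[theorem 2.1]{JSS2} it has a countable network in some c.c.c.\
extension. We first observe that the chain condition in that theorem
cannot be strengthened to $\sigma$-linkedness, in any model of ZFC.

\begin{theorem}
No $\sigma$-linked poset forces that $X$ has a countable network.
\end{theorem}

\begin{proof}
Suppose that $\mathbb P=\bigcup_{i<\omega}L_i$, where each $L_i$ is
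linked, and that $\mathbb P$ forces $\{\dot A_j:j<\omega\}$ to be a
network of $X$. For $x\in X$ choose $i$, $j$ and $q_x\in L_i$ with
$q_x\Vdash x\in\dot A_j\subset U(x)$. By lemma \ref{lm:nw} there are $x$
and $y$ with the same pair $\langle i,j\rangle$ such that
$y\notin U(x)$. But a common extension of $q_x$ and $q_y$ forces
$y\in U(x)$.
\end{proof}

By \cite[corollary 2.5]{JSS2}, if $\mathrm{MA}_\theta$ holds, then a
Hausdorff space $Y$ with $\RR(Y^\omega)=\omega$ and $|Y|+\w(Y)\le\theta$
is a countable union of separable metrizable subspaces. A subspace $Y$ of
the first countable space $X$ satisfies $\w(Y)\le|Y|+\omega$, so we get
the following.

\begin{theorem}\label{tm:ma}
If $\mathrm{MA}_\theta$ holds, then every subspace of $X$ of size at most
$\theta$ is a countable union of separable metrizable subspaces, although
$X$ has no countable network.
\end{theorem}

Thus under Martin's Axiom the least size of a first countable regular
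counterexample to (T) is exactly $2^\omega$. Also, for uncountable
$\theta$, the hypothesis $|Y|+\w(Y)\le\theta$ in that corollary cannot be
replaced by $\nw(Y)\le\theta$, even for first countable regular $Y$.

A space is in the class $C(\oo)$ if, whenever neighbourhoods $G_y$ are
assigned to uncountably many points $y$, there is an uncountable set $Z$
of these points with $Z\subset G_z$ for all $z\in Z$. Under CH every
regular space in $C(\oo)$ has a countable network
\cite[theorem 1.5]{JSS3}. So one cannot prove theorem \ref{tm:main} in
ZFC with the additional requirement $X\in C(\oo)$. On the other hand,
theorem \ref{tm:ma} shows that $\mathrm{MA}_{\oo}$, and hence PFA,
\emph{implies} that there is a first countable regular space in $C(\oo)$
with no countable network. Regular spaces in $C(\oo)$ with no countable
network were previously known to be consistent with $\mathrm{MA}_{\oo}$,
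see \cite{Ci} and \cite{HK}.

Next we show that algebraic structure does not help.

\begin{theorem}
There is a locally convex topological vector space $E$ such that
$\RR(E^\omega)=\omega$ and $\nw(E)=\oo$.
\end{theorem}

\begin{proof}
Let $E=C_p(X)$ be the space of continuous real functions on $X$ with the
topology of pointwise convergence. Then $\nw(E)=\nw(X)=\oo$ by
\cite[theorem I.1.3]{Ar}. Moreover, $E^\omega$ is homeomorphic to
$C_p(Z)$, where $Z=X\times\omega$, and $\RR(Z^d)=\omega$ for all
$1\le d<\omega$.

For $\alpha<\oo$ let $G_\alpha$ be a neighbourhood of
$f_\alpha\in C_p(Z)$. After shrinking the neighbourhoods and passing to a
subsequence, we may assume that
\[
G_\alpha=\{f:f(z_\alpha(i))\in J_i\text{ for all }i<d\},
\]
where $z_\alpha\in Z^d$, and $d$ and the rational open intervals $J_i$ do
not depend on $\alpha$. The set $H_\alpha=\prod_{i<d}f_\alpha^{-1}(J_i)$
is a neighbourhood of $z_\alpha$. Hence there are $\alpha\ne\beta$ with
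$z_\alpha\in H_\beta$ and $z_\beta\in H_\alpha$. This means that
$f_\beta\in G_\alpha$ and $f_\alpha\in G_\beta$.
\end{proof}

We have not determined how large the net weight of a regular ZFC
counterexample can be.

\begin{problem}
Is there in ZFC a regular space $Y$ with $\RR(Y^\omega)=\omega$ and
$\nw(Y)=2^\omega$? Or does PFA imply that $\nw(Y)\le\oo$ for every
regular $Y$ with $\RR(Y^\omega)=\omega$?
\end{problem}

\begin{remark}
Such a space $Y$ is hereditarily Lindel\"of, so
$\nw(Y)\le|Y|\le2^\omega$. By \cite{Ci} it is consistent with
$\mathrm{MA}+\neg\mathrm{CH}$ that the value $2^\omega$ is attained.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar} A. V. Arkhangel'ski\u\i, \emph{Topological Function Spaces},
Kluwer, Dordrecht, 1992.

\bibitem{Ba} T. Banakh, \emph{Topological spaces with an
$\omega^\omega$-base}, arXiv:1607.07978.

\bibitem{Ci} K. Ciesielski, \emph{Martin's axiom and a regular
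topological space with uncountable net weight whose countable product is
hereditarily separable and hereditarily Lindel\"of}, J. Symbolic Logic
{\bf 52} (1987), 396--399.

\bibitem{DJ} A. Dow and I. Juh\'asz, \emph{Weight, net weight, and
elementary submodels}, arXiv:2503.20061.

\bibitem{Gr} G. Gruenhage, \emph{Cosmicity of cometrizable spaces},
Trans. Amer. Math. Soc. {\bf 313} (1989), 301--315.

\bibitem{HJ} A. Hajnal and I. Juh\'asz, \emph{Weakly separated subspaces
and networks}, Logic Colloquium '78, North-Holland, Amsterdam, 1979,
235--245.

\bibitem{HK} J. E. Hart and K. Kunen, \emph{Super properties and net
weight}, Topology Appl. {\bf 274} (2020), 107144.

\bibitem{Je} T. Jech, \emph{Set Theory}, third edition, Springer, Berlin,
2003.

\bibitem{JSS1} I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy, \emph{What
makes a space have large weight?}, Topology Appl. {\bf 57} (1994),
271--285.

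\bibitem{JSS2} I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy,
\emph{Forcing countable networks for spaces satisfying
$\RR(X^\omega)=\omega$}, Comment. Math. Univ. Carolin. {\bf 37} (1996),
159--170; arXiv:math/9503208.

\bibitem{JSS3} I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy, \emph{The
class $C(\oo)$ and countable net weight}, Topology Appl.,
doi:10.1016/j.topol.2024.109106.

\bibitem{Ro} F. Rothberger, \emph{Sur les familles ind\'enombrables de
suites de nombres naturels et les probl\`emes concernant la propri\'et\'e
$C$}, Proc. Cambridge Philos. Soc. {\bf 37} (1941), 109--126.

\bibitem{Tk} M. G. Tka\v cenko, \emph{Chains and cardinals}, Dokl. Akad.
Nauk SSSR {\bf 239} (1978), 546--549.

\bibitem{To} S. Todor\v cevi\'c, \emph{Partition Problems in Topology},
Contemp. Math. {\bf 84}, Amer. Math. Soc., Providence, 1989.

\end{thebibliography}

\end{document}
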